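\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\ot}{\otimes}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sY}{\mathsf Y}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bk}{\mathbf k}
\newcommand{\bo}{\mathbf 0}

\begin{document}

\title[Quantized box-ball systems of arbitrary affine type]
{Factorized $L$ operators and quantized box-ball systems
of arbitrary affine type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $R$ matrix between a Kirillov-Reshetikhin module and an arbitrary
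simple finite dimensional module is determined in the limit of infinite
capacity. For every affine type, twisted or not, and every node of the
classical Dynkin diagram, the limit exists in an explicit basis.
It is a product of $q$-oscillator operators, one for each letter in a
reduced word of a translation. The time evolution of the resulting
quantized automaton is a translation operator of the affine braid group.
On an infinite chain with a suitable inner product it is unitary.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In the box-ball system \cite{TS} and its generalizations \cite{HKT1},
one time step is the passage of a carrier along a row of boxes.
The carrier and a box interact by a combinatorial $R$.
When the capacity of the carrier is large, the step breaks up into
simple moves, each involving one kind of particle.
Hatayama, Kuniba and Takagi \cite{HKT2} explained this by factorizing the
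combinatorial $R$ into Weyl group operators. Their theorem covers the
symmetric fusions of the vector representation in the nonexceptional types.

Inoue, Kuniba and Okado \cite{IKO} found such a factorization at $q\neq0$.
They computed the infinite capacity limit of a fusion $R$ matrix entry by
entry, and recognized it as a product of matrices with $q$-oscillator
entries. In their result the algebra is $A^{(1)}_{n-1}$ or $D^{(1)}_n$,
the carrier is a symmetric tensor representation, and the box is the
vector representation. In this paper we remove all three restrictions.

Take any quantum affine algebra, any classical node $r$ and any simple
finite dimensional module $V$. Let $W_m(z)$ be the Kirillov-Reshetikhin (KR)
module of lowest weight $-m\varpi_r$, and let
$\tau s_{i_\ell}\cdots s_{i_1}$ be a reduced expression of the translation
attached to $r$. We prove in Theorem \ref{th:main} that, near the lowest
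weight vector of $W_m(z)$, the $R$ matrix on $W_m(z)\ot V$ tends to
\[
L(z)=D(z)\,\sigma\,S_{i_\ell}\cdots S_{i_1}\qquad(m\to\infty).
\]
Here $D(z)$ is diagonal, $\sigma$ realizes the diagram automorphism $\tau$
on $V$, and $S_i$ is given by the finite sum (\ref{eq:S}) in the
Chevalley generators of color $i$.

No formula for the $R$ matrix at finite $m$ is needed.
The idea is to vary $V$. We first show that the matrix element for an
empty carrier tends to a braid group operator.
Taking $V$ to be a tensor product then gives access to the other states
of the carrier.

Section \ref{sec:L} sets up the $R$ matrix and states the factorization,
with examples. Section \ref{sec:auto} treats the quantized automaton,
its unitarity and its limit $q\to0$.
The proof of Theorem \ref{th:main} is in appendix \ref{app:main},
and a lemma used there is proved in appendix \ref{app:gen}.

Several ingredients are known. The operator $S_i$ is the Fock
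representation of the quantized coordinate ring of $SL_2$, whose vacuum
element is the quantum Weyl group element \cite{So,KR}.
Products of such operators are tied to PBW bases \cite{KOY,Ta} and,
in type $A$, to the tetrahedron equation \cite{BS}.
Our equation (\ref{eq:diff}) is of the kind used in \cite{ABRR}, and reflects
the product formula for the universal $R$ matrix \cite{KT}.
Lemma \ref{lem:vac} is a close relative of a theorem of Gautam and
Toledano Laredo \cite{GTL}, who obtain the coroot lattice operators in
untwisted types as limits of rational functions of the commuting Drinfeld
generators. At $q=0$ the link between time evolution and translations is
in \cite{HKT2,KTT}.

Our limit keeps the center of the $q$-string of $W_m(z)$ fixed.
Fixing one end instead leads to the prefundamental modules \cite{HJ},
which have been realized on quantum unipotent algebras at cominuscule nodes
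\cite{JKP}. For rational oscillator Lax matrices of classical types see
\cite{FT}. To our knowledge, the limit of the $R$ matrix has not been
obtained before for general type, node and $V$.

\section{\mathversion{bold}$R$ matrix and $L$ operator}\label{sec:L}

\subsection{Quantum affine algebra}\label{subsec:U}

Let $\mathfrak g$ be an affine Lie algebra with nodes $I=\{0,\ldots,n\}$,
and set $I_0=I\setminus\{0\}$. We number the nodes as in \cite{BN}, so that
$\alpha_0$ has coefficient $1$ in $\delta$, also for $A^{(2)}_{2n}$.
An element of the root lattice is written
\[
\beta=\bar\beta+(\deg\beta)\delta,\qquad
\bar\beta=\sum_{j\in I_0}\omega_j(\beta)\alpha_j .
\]
Fix $q\in\C$ with $0<|q|<1$. Put $q_i=q^{(\alpha_i,\alpha_i)/2}$,
where the shortest roots have square length $2$, and
$[k]_i=(q_i^k-q_i^{-k})/(q_i-q_i^{-1})$.
Let $U$ be the quantum affine algebra generated by
$e_i,f_i,t_i^{\pm1}$ $(i\in I)$, with the central element $t_\delta$ set to
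$1$. We use
\[
\Delta(e_i)=e_i\ot1+t_i\ot e_i,\qquad
\Delta(f_i)=f_i\ot t_i^{-1}+1\ot f_i,\qquad \Delta(t_i)=t_i\ot t_i,
\]
and write $e_i^{(k)},f_i^{(k)}$ for the divided powers.
All modules are finite dimensional and of type 1.
For $a\in\C^\times$, the module $V_a$ is obtained from $V$ by multiplying
$e_0$ by $a$ and $f_0$ by $a^{-1}$.

Two operators $\sigma_i,T_i$ are defined on every module by
\[
\sigma_if_i^{(s)}v=f_i^{(l-s)}v,\qquad
T_if_i^{(s)}v=(-1)^{l-s}q_i^{(l-s)(s+1)}f_i^{(l-s)}v,
\]
where $e_iv=0$ and $t_iv=q_i^lv$. The second is Lusztig's $T''_{i,1}$.
The $T_i$ satisfy the braid relations, and $T_iXT_i^{-1}=T_i(X)$ for an
automorphism $T_i$ of $U$. On a tensor product \cite[5.3.4]{Lu},
\begin{equation}\label{eq:DT}
T_i=(T_i\ot T_i)\sum_{k\ge0}c_{i,k}\,f_i^{(k)}\ot e_i^{(k)},\qquad
c_{i,k}=q_i^{k(k-1)/2}\prod_{s=1}^k(q_i^s-q_i^{-s}).
\end{equation}

Let $w=\tau s_{i_\ell}\cdots s_{i_1}$ be a reduced expression in the
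extended affine Weyl group, where $\tau$ is a diagram automorphism.
Set $T_w=\tau T_{i_\ell}\cdots T_{i_1}\in\operatorname{Aut}U$.
The set $\Inv(w)$ of positive roots made negative by $w$ consists of
$\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$, $1\le k\le\ell$.
Define the root vectors and their monomials by
\begin{equation}\label{eq:pbw}
F_k=T_{i_1}^{-1}\cdots T_{i_{k-1}}^{-1}(f_{i_k}),\qquad
F^{(\bb)}=F_\ell^{(b_\ell)}\cdots F_1^{(b_1)}\quad(\bb\in\Z_{\ge0}^\ell).
\end{equation}
Define $E_k$ and $E^{(\bb)}$ in the same way from $e_{i_k}$.

For $j\in I_0$ let $d_j$ be the least positive integer such that
$\alpha_j+d_j\delta$ is a root. The translation
\[
y_j:\beta\longmapsto\beta-d_j\omega_j(\beta)\delta
\]
belongs to the extended affine Weyl group. Lengths add in products of the
$y_j$, so the automorphisms $Y_j=T_{y_j}$ commute. Set
\[
e_{j,k}=Y_j^{-k}(e_j),\qquad f_{j,k}=Y_j^{-k}(f_j)\qquad(j\in I_0,\ k\in\Z).
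\]
Up to signs these are the Drinfeld generators $x^+_{j,d_jk}$ and
$x^-_{j,-d_jk}$. We use the following standard facts.

\begin{enumerate}
\item[(F1)] The $F^{(\bb)}$ form a basis of a subalgebra $U^-(w)$ of
$\langle f_i\mid i\in I\rangle$ that depends only on $w$.
Lusztig's bilinear form is nondegenerate on it.
The same holds for the $E^{(\bb)}$.
See \cite[38.2, 40.2]{Lu} and \cite{Ki}.

\item[(F2)] $Y_j$ fixes $e_i$ and $f_i$ for $i\in I_0\setminus\{j\}$.
One has $[e_{i,k},f_{j,l}]=\delta_{ij}\psi_{j,k-l}$, where the $\psi_{j,k}$
and $t_j^{\pm1}$ generate a commutative algebra $U^0$.
If $U^>$ and $U^<$ are generated by the $e_{j,k}$ and the $f_{j,k}$
respectively, multiplication gives $U^>\ot U^0\ot U^<\simeq U$,
and likewise in the reverse order. See \cite{B,D1,D2}.

\item[(F3)] A simple module $V$ has a nonzero vector $v_-$, unique up to a
scalar, that is killed by all $f_{j,k}$. It spans the lowest weight space,
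and its eigenvalues under $U^0$ determine $V$. See \cite{CP1,CP2}.

\item[(F4)] If $V$ and $V'$ are simple, then $V\ot V'_a$ and $V'_a\ot V$ are
simple and isomorphic for all but finitely many $a$. See \cite{K}.
\end{enumerate}

\subsection{Translation operators}\label{subsec:Y}

By (F2), $Y_j$ permutes the $f_{i,k}$ and fixes $U^0$ pointwise.
Hence by (F3) each simple module $V$ carries a unique invertible operator
$\sY_j$ such that
\[
\sY_jX\sY_j^{-1}=Y_j(X)\quad(X\in U),\qquad \sY_jv_-=v_- .
\]
These operators preserve weights, and they commute by Schur's lemma.

From now on we fix $r\in I_0$ and a reduced expression
\begin{equation}\label{eq:word}
y_r=\tau s_{i_\ell}\cdots s_{i_1},
\end{equation}
to which $\beta_k$, $E^{(\bb)}$ and $F^{(\bb)}$ refer.
The $\beta_k$ are the positive real roots with
$\deg\beta<d_r\omega_r(\beta)$. In particular $\bar\beta_k>0$ and
$\omega_r(\beta_k)>0$. Moreover $i_1=r$, and $\bar\beta_k=\alpha_r$ only for
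$k=1$. For $\gamma\in\sum_{j\in I_0}\Z_{\ge0}\alpha_j$ the set
\[
\mathcal B_\gamma=\{\bb\in\Z_{\ge0}^\ell\mid
b_1\bar\beta_1+\cdots+b_\ell\bar\beta_\ell=\gamma\}
\]
is finite. We write $\sY=\sY_r$ and define $\sigma\in\End V$ by
\begin{equation}\label{eq:sigma}
\sY=\sigma\,T_{i_\ell}\cdots T_{i_1}.
\end{equation}
Then $\sigma X\sigma^{-1}=\tau(X)$. Let $D(z)\in\End V$ act by
$z^{\omega_r(\gamma)}$ on the vectors of weight $\wt v_-+\gamma$.

\begin{lemma}\label{lem:YY}
If $V\ot V'$ is simple, its operators $\sigma$ and $\sY$ are
$\sigma\ot\sigma$ and $(\sY\ot\sY)\Theta$, where
\[
\Theta=\sum_{\bb}c_{\bb}\,F^{(\bb)}\ot E^{(\bb)},\qquad
c_{\bb}=c_{i_1,b_1}\cdots c_{i_\ell,b_\ell}.
\]
\end{lemma}

\begin{proof}
Repeated use of (\ref{eq:DT}) gives
$(\sigma\ot\sigma)T_{i_\ell}\cdots T_{i_1}=(\sY\ot\sY)\Theta$.
Conjugation by the left side is $Y_r$, since $\tau$ respects $\Delta$.
The right side fixes $v_-\ot v'_-$, since $F_kv_-=0$.
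\end{proof}

\subsection{\mathversion{bold}$R$ matrix and its limit}\label{subsec:R}

Let $m$ be a positive integer, taken even if
$(\mathfrak g,r)=(A^{(2)}_{2n},n)$. For $z\in\C^\times$ put
\[
x=q_r^m,\qquad \zeta=-x/z .
\]
The carrier space is the simple module $W=W_m(z)$ whose lowest weight
vector $u$ satisfies
\begin{equation}\label{eq:KR}
t_ju=x^{-\delta_{jr}}u,\qquad
\psi_{j,k}u=-\delta_{jr}[m]_r\,\zeta^{-k}u\qquad(j\in I_0).
\end{equation}
These eigenvalues correspond to a single $q$-string at the node $r$.
Thus the $W_m(z)$ are the KR modules \cite{H}, labeled by their lowest
weight. Note that $W_m(z)_a\simeq W_m(a^{d_r}z)$.

Let $W[\gamma]$ be the subspace of weight $\wt u+\gamma$.
Let $u^*\in W^*$ take the value $1$ on $u$ and vanish on the other weight
spaces. We regard $W^*$ as a right module and set
\[
\xi_{\bb}=u^*F^{(\bb)}\in W[\gamma]^*\qquad(\bb\in\mathcal B_\gamma).
\]

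Let $V$ be simple. By (F4), for all but finitely many $z$ the module
$W\ot V$ is simple and there is a unique $R=R^V\in\End(W\ot V)$ with
\begin{equation}\label{eq:R}
R\,\Delta(X)=\Delta^{\rm op}(X)\,R\quad(X\in U),\qquad
R(u\ot v_-)=u\ot v_- .
\end{equation}

Let us see what happens for $A^{(1)}_1$ and $V=\C v_1\oplus\C v_2$,
where $v_2=f_1v_1$. On the Fock space
$\mathcal F=\bigoplus_{b\ge0}\C|b\rangle$ put
\[
P|b\rangle=q^b|b\rangle,\qquad Q|b\rangle=|b+1\rangle,\qquad
\bar Q|b\rangle=(1-q^{2b})|b-1\rangle .
\]
Identify $|0\rangle,\ldots,|m\rangle$ with the basis of $W$ dual to the
$\xi_b$. The fusion $R$ matrix of \cite[\S2.1]{IKO}, normalized as in
(\ref{eq:R}), is
\[
R=\frac1{1-qxz}
\begin{pmatrix}xP^{-1}-qzP&z\bar Q\\ Q(1-x^2P^{-2})&P-qxzP^{-1}\end{pmatrix}.
\]
It depends on $m$ through a rational function of $x$, and the limit
$m\to\infty$ is its value at $x=0$.

This suggests the following notion of limit.
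Let $X_m(z)$ be matrices of a fixed size, each defined for all but finitely
many $z$. We write
\[
X_m\rightsquigarrow X
\]
if there is a rational matrix function $\widetilde X(x,z)$, regular at
$(0,z_0)$ for every $z_0\in\C^\times$, such that
$X_m(z)=\widetilde X(q_r^m,z)$ for all large $m$ and
$X(z)=\widetilde X(0,z)$.
In that case, for each $z_0\neq0$, the function $X_m$ is regular at $z_0$
for large $m$, and $X_m(z_0)=X(z_0)+O(q_r^m)$.

\subsection{\mathversion{bold}Local operator $S_i$}\label{subsec:S}

For $i\in I$ and any module $V$, define $S_i\in\End(\mathcal F\ot V)$ by
$S_i(|b\rangle\ot v)=\sum_a|a\rangle\ot(S_i)_{ab}v$, where
\begin{equation}\label{eq:S}
(S_i)_{ab}=T_i\sum_{j=0}^{\min(a,b)}\frac{c_{i,b}}{c_{i,j}}\,
q_i^{j(b-a)}f_i^{(a-j)}e_i^{(b-j)}t_i^{\,j}.
\end{equation}
This makes sense for any module over $\langle e_i,f_i,t_i^{\pm1}\rangle$,
and the entries commute with module maps. We have
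\begin{equation}\label{eq:S0}
(S_i)_{00}=T_i,\qquad (S_i)_{0b}=c_{i,b}\,T_ie_i^{(b)} .
\end{equation}
On the trivial module $S_i=1$. On a doublet $v_1$, $v_2=f_iv_1$,
formula (\ref{eq:S}) gives
\begin{equation}\label{eq:S2}
S_i=\begin{pmatrix}Q&P\\-q_iP&\bar Q\end{pmatrix},
\end{equation}
where the oscillators have parameter $q_i$.

\begin{lemma}\label{lem:SS}
On $V\ot V'$ one has $(S_i)_{ab}=\sum_k(S_i)_{kb}\ot(S_i)_{ak}$.
\end{lemma}

\begin{proof}
We drop the index $i$. By (\ref{eq:DT}) and
$\Delta(e^{(b)})=\sum_jq^{j(b-j)}e^{(b-j)}t^j\ot e^{(j)}$, the operator
$S_{0b}$ on $V\ot V'$ is
\[
c_b\sum_{j,s}c_s\,q^{j(b-j)}\,Tf^{(s)}e^{(b-j)}t^j\ot Te^{(s)}e^{(j)} .
\]
With $k=j+s$ we have $c_jc_s\,e^{(s)}e^{(j)}=q^{-js}c_k\,e^{(k)}$.
This proves the case $a=0$.
Applying that case to $V\ot V'\ot V''$ with the two bracketings, we get
\[
\sum_aS_{ab}|_{V\ot V'}\ot S_{0a}=\sum_{a,k}S_{kb}\ot S_{ak}\ot S_{0a}.
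\]
Only finitely many $a$ contribute, with a bound independent of $V''$.
Take for $V''$ a large irreducible $U_q(\mathfrak{sl}_2)$ module.
Then these $S_{0a}$ are linearly independent, and the claim follows.
\end{proof}

\subsection{\mathversion{bold}Factorization of $L(z)$}\label{subsec:fac}

For a simple module $V$ define
\begin{equation}\label{eq:L}
L(z)=L^V(z)=D(z)\,\sigma\,S_{i_\ell}\cdots S_{i_1}
\in\End(\mathcal F^{\ot\ell}\ot V),
\end{equation}
where $S_{i_k}$ acts on the $k$th copy of $\mathcal F$ and on $V$.
Its entries are
\[
L_{\ba\bb}(z)=D(z)\,\sigma\,(S_{i_\ell})_{a_\ell b_\ell}\cdots
(S_{i_1})_{a_1b_1}\in\End V .
\]
If $V\ot V'$ is simple, Lemmas \ref{lem:YY} and \ref{lem:SS} give
\begin{equation}\label{eq:LL}
L^{V\ot V'}_{\ba\bb}(z)=\sum_{\bk}L^V_{\bk\bb}(z)\ot L^{V'}_{\ba\bk}(z).
\end{equation}

\begin{theorem}\label{th:main}
Let $\mathfrak g$ be of any affine type, let $r\in I_0$, and let
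(\ref{eq:word}) be any reduced expression.
\begin{enumerate}
\item[(i)] For each $\gamma$ and all large $m$, the $\xi_{\bb}$ with
$\bb\in\mathcal B_\gamma$ form a basis of $W_m(z)[\gamma]^*$.
\item[(ii)] Let $V$ be any simple module. Let $w_{\bb}$ be the basis dual to
the $\xi_{\bb}$, and define $R_{\ba\bb}\in\End V$ by
$R_{\ba\bb}v=(\xi_{\ba}\ot1)R(w_{\bb}\ot v)$. Then for all $\ba$ and $\bb$,
\[
R_{\ba\bb}\rightsquigarrow L_{\ba\bb}(z)\qquad(m\to\infty).
\]
\end{enumerate}
\end{theorem}

The proof is given in appendix \ref{app:main}.

\begin{remark}
Part (i) implies that the normalized character of $W_m(z)$ tends to
$\prod_k(1-e^{\bar\beta_k})^{-1}$. This consequence is known.
It was conjectured in \cite{MY} and proved in \cite{Le,N};
for the passage to twisted types see \cite{H,W}.
Our proof does not use it.
\end{remark}

The basis $\xi_{\bb}$ depends on $z$ when some $\deg\beta_k$ is nonzero.
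To obtain the $RLL$ relation in its usual form we undo this dependence.
Let $\mathsf d$ act on $|b_1\rangle\ot\cdots\ot|b_\ell\rangle$ by
$\sum_kb_k\deg\beta_k$, and put
$\widehat L^V(z)=z^{\mathsf d}L^V(z^{d_r})z^{-\mathsf d}$.

\begin{proposition}\label{pr:RLL}
Let $V,V'$ be simple and let $R_{VV'}(z)$ be the $R$ matrix of $V_z\ot V'$.
On $\mathcal F^{\ot\ell}\ot V\ot V'$ one has, for generic $z_2/z_1$,
\[
R_{VV'}(z_2/z_1)\,\widehat L^{V'}(z_2)\widehat L^{V}(z_1)
=\widehat L^{V}(z_1)\widehat L^{V'}(z_2)\,R_{VV'}(z_2/z_1).
\]
\end{proposition}

\begin{proof}
The $R$ matrices of $W_z\ot V$ and $W\ot V_{1/z}$ are the same operator.
Passing from $W$ to $W_z$ multiplies $\xi_{\bb}$ by
$z^{-\sum b_k\deg\beta_k}$.
So Theorem \ref{th:main} gives $\widehat L^V(z)=L^{V_{1/z}}(1)$.
By (\ref{eq:LL}), the two products of $\widehat L$ in the statement are the
operators $L(1)$ of the simple modules $V_{1/z_1}\ot V'_{1/z_2}$ and
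$V'_{1/z_2}\ot V_{1/z_1}$.
An isomorphism of simple modules intertwines the entries of $L(1)$.
\end{proof}

\subsection{Examples}\label{subsec:ex}

For $A^{(1)}_{n-1}$ and $r=n-1$ we have $y_r=\tau s_1\cdots s_{n-1}$ with
$\tau(i)=i-1$. On the vector representation $\sigma v_j=v_{j-1}$
(indices mod $n$) and $D(z)={\rm diag}(z,\ldots,z,1)$.
By (\ref{eq:S2}), our formula is then the factorization of
\cite[\S2.3]{IKO}. For $D^{(1)}_n$, let the node $n-1$ play the role of $0$,
and take $r=n$ and the vector representation. Then
\[
L(1)=\sigma\,S_nS_{n-2}\cdots S_2S_0S_1S_2\cdots S_{n-2}S_n ,
\]
which is \cite[Proposition 3.2]{IKO} at $z=1$. For other $z$ the two
operators are conjugate by a diagonal operator on $\mathcal F^{\ot\ell}$.

Here are three further cases. In each of them $r=1$ is the node adjacent to
$0$, $V$ is arbitrary, and $\sigma$ is a scalar because $\tau=1$.
\begin{align*}
C^{(1)}_n:\quad&L(z)=D(z)\,\sigma\,S_0S_1\cdots S_{n-1}S_nS_{n-1}\cdots S_1,\\
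G^{(1)}_2:\quad&L(z)=D(z)\,\sigma\,S_0S_1S_2S_1S_2S_1,\\
A^{(2)}_2:\quad&L(z)=D(z)\,\sigma\,S_0S_1 .
\end{align*}
Each factor has its own oscillator.
For $E^{(1)}_8$ the number of factors ranges from $58$ at the node adjacent
to $0$ to $270$ at the trivalent node.

\section{Quantized automaton}\label{sec:auto}

\subsection{Time evolution}\label{subsec:T}

A box has the state space $V$, and $v_-$ represents the empty box.
On a row of $M$ boxes, the time evolution is the amplitude for a carrier
that enters and leaves empty:
\[
\mathcal T=\bigl(\overset{M}{L}(1)\cdots\overset{1}{L}(1)\bigr)_{\bo\bo}
\in\End(V^{\ot M}).
\]
The superscript indicates the box. By weight conservation only finitely
many carrier states contribute. Hence Theorem \ref{th:main} shows that
$\mathcal T$ is the limit of the transfer matrices formed in the same way
from $W_m(1)$. A general $z$ would only multiply $\mathcal T$ by
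$D(z)^{\ot M}$.

\subsection{Factorized dynamics}\label{subsec:K}

Put $g_k=\sigma_{i_k}\cdots\sigma_{i_1}$, $g_0=1$, and
\[
K_k=g_k^{-1}S_{i_k}g_{k-1},\qquad G=\sigma g_\ell .
\]
Then $L(z)=D(z)\,G\,K_\ell\cdots K_1$.
By (\ref{eq:S}), the entry $(K_k)_{ab}$ changes the weight of the box by
$(b-a)\bar\beta_k$. So $K_k$ exchanges particles of one kind, of weight
$\bar\beta_k$, between the carrier and the box.

Since $F_kv_-=0$, the vector $T_{i_{k-1}}\cdots T_{i_1}v_-$ is killed by
$f_{i_k}$. On such a vector $T_{i_k}$ and $\sigma_{i_k}$ agree.
Therefore $g_kv_-=T_{i_k}\cdots T_{i_1}v_-$, and
\[
K_k(|0\rangle\ot v_-)=|0\rangle\ot v_-,\qquad Gv_-=v_- .
\]
The operator $G$ acts on one box and preserves weights.
It is the identity in the cases treated in \cite{IKO}.
We define the propagation operators by
$\mathcal K_k=(\overset{M}{K}_k\cdots\overset{1}{K}_k)_{00}$.

\begin{theorem}\label{th:T}
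Let $T_i$ denote the braid group operator of the module $V^{\ot M}$. Then
$\mathcal K_k=(g_k^{-1})^{\ot M}\,T_{i_k}\,g_{k-1}^{\ot M}$ and
\[
\mathcal T=G^{\ot M}\,\mathcal K_\ell\cdots\mathcal K_1
=\sigma^{\ot M}\,T_{i_\ell}\cdots T_{i_1}.
\]
The time evolutions attached to different nodes $r$ commute.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:SS} and (\ref{eq:S0}),
$(\overset{M}{S}_i\cdots\overset{1}{S}_i)_{00}=T_i$.
This gives the formulas. Let primes refer to a second node $r'$, and write
$y_ry_{r'}=\tau\tau'w$. Since lengths add, we have
$\mathcal T\mathcal T'=(\sigma\sigma')^{\ot M}T_w$ and
$\mathcal T'\mathcal T=(\sigma'\sigma)^{\ot M}T_w$.
For $M=1$ these agree because $\sY_r$ and $\sY_{r'}$ commute.
Hence $\sigma\sigma'=\sigma'\sigma$, and they agree for all $M$.
\end{proof}

\subsection{Some properties of amplitudes}\label{subsec:amp}

In this subsection $0<q<1$. We first determine the limit $q\to0$.
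Let $e_iv=0$ and $t_iv=q_i^lv$. For $\varepsilon+\varphi=l$ put
$|\varepsilon,\varphi\rangle=q_i^{\varepsilon\varphi}f_i^{(\varepsilon)}v$.
We think of it as a box with $\varphi$ balls and $\varepsilon$ vacancies.

\begin{proposition}\label{pr:q0}
In this basis the entries of $\sigma_iS_i$ have limits as $q\to0$.
The limit operator is
\[
|b\rangle\ot|\varepsilon,\varphi\rangle\longmapsto
|b-d+\varphi\rangle\ot|l-d,d\rangle,\qquad d=\min(b,\varepsilon).
\]
\end{proposition}

\begin{proof}
Realize $v$ as $v_1^{\ot l}$ in the $l$th power of the doublet.
The coproduct gives
$|\varepsilon,\varphi\rangle=v_2^{\ot\varepsilon}\ot v_1^{\ot\varphi}+O(q)$.
At $q=0$ the matrix (\ref{eq:S2}) acts by
\[
|b\rangle\ot v_1\mapsto|b+1\rangle\ot v_1,\qquad
|b+1\rangle\ot v_2\mapsto|b\rangle\ot v_2,\qquad
|0\rangle\ot v_2\mapsto|0\rangle\ot v_1 .
\]
By Lemma \ref{lem:SS} we apply it to the $l$ factors from left to right.
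The result is $|b-d+\varphi\rangle\ot v_2^{\ot d}\ot v_1^{\ot(l-d)}$.
Finally $\sigma_i|d,l-d\rangle=|l-d,d\rangle$.
\end{proof}

So at $q=0$ the carrier fills as many vacancies as it can, and collects the
balls that were in the box. Each $K_k$ is, up to conjugation by $g_{k-1}$,
a quantization of this deterministic rule.

Next we pass to the infinite chain. Call $V$ \emph{unitary} if it has a
positive definite Hermitian form with
\[
t_i^\dagger=t_i,\qquad e_i^\dagger=q_i^{-1}f_it_i\qquad(i\in I).
\]
This property is inherited by tensor products. The vector representations
in \cite{IKO} are unitary. So are, for small $q$, the polarized KR modules of
\cite{OS}, after the form on the weight $\mu$ space is multiplied by
$q^{(\mu,\mu)}$.

Normalize $\|v_-\|=1$. Let $\mathcal H$ be the Hilbert space completion of
the span of the tensors $\bigotimes_{s\in\Z}p_s$ with $p_s\in V$ and
$p_s=v_-$ for almost all $s$. Write $\mathcal K_k^{[M]}$ and
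$\mathcal T^{[M]}$ for our operators on the boxes $-M,\ldots,M$, extended by
the identity.

\begin{theorem}\label{th:unitary}
Let $V$ be simple and unitary, with $t_rv_-\neq v_-$. As $M\to\infty$, the
operators $\mathcal K_k^{[M]}$ and $\mathcal T^{[M]}$ converge strongly to
unitary operators on $\mathcal H$, and the limits satisfy
$\mathcal T=G^{\ot\infty}\mathcal K_\ell\cdots\mathcal K_1$.
\end{theorem}

\begin{proof}
Fix $k$ and put $i=i_k$. Make the $|b\rangle$ orthogonal with square norms
$\prod_{s=1}^b(1-q_i^{2s})$. Then $P^\dagger=P$ and $Q^\dagger=\bar Q$.
The relations
\[
PQ=q_iQP,\qquad Q\bar Q=1-P^2,\qquad \bar QQ=1-q_i^2P^2
\]
show that (\ref{eq:S2}) is unitary. Under
$\langle e_i,f_i,t_i^{\pm1}\rangle$ the space $V$ is an orthogonal sum of
irreducible modules, each of which embeds isometrically in a power of the
doublet. By Lemma \ref{lem:SS}, $S_i$ is unitary.

The $\sigma_j$ are unitary, because $\|f_j^{(s)}v\|=\|f_j^{(l-s)}v\|$ when
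$e_jv=0$ and $t_jv=q_j^lv$. So $K_k$ is unitary.
The operator $\sigma^\dagger\sigma$ commutes with $U$ and is thus a scalar.
As $Gv_-=v_-$, the scalar is $1$ and $G$ is unitary.

On an empty box, weight conservation gives
\begin{equation}\label{eq:empty}
K_k(|b\rangle\ot v_-)=\sum_{a\le b}|a\rangle\ot v_{ab},\qquad
\wt v_{ab}=\wt v_-+(b-a)\bar\beta_k .
\end{equation}
The vector $g_{k-1}v_-$ is killed by $f_i$, and $t_i$ acts on it by
$q_i^{-l}$, where $l=-\langle\beta_k^\vee,\wt v_-\rangle$.
Here $l>0$, since $\omega_r(\beta_k)>0$ and $t_rv_-\ne v_-$.
Realizing this vector as $v_2^{\ot l}$, we find $v_{bb}=q_i^{lb}v_-$.

Let $p\in\mathcal H$ be supported on finitely many boxes.
Let $\pi_M(b)$ be the square norm of the component of
$\overset{M}{K}_k\cdots\overset{-M}{K}_k(|0\rangle\ot p)$ with carrier state
$|b\rangle$. Then $\sum_b\pi_M(b)=\|p\|^2$.
For fixed $a$ the $v_{ab}$ are mutually orthogonal.
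So once $M$ is beyond the support of $p$, the vector $\pi_M$ evolves by a
finite triangular stochastic matrix with diagonal entries $q_i^{2lb}$.
Consequently $\epsilon_M=\sum_{b>0}\pi_M(b)\to0$. For $M'>M$ we have
\[
\|\mathcal K_k^{[M']}p-\mathcal K_k^{[M]}p\|^2\le\epsilon_M,\qquad
\|\mathcal K_k^{[M]}p\|^2=\|p\|^2-\epsilon_M .
\]
Hence the contractions $\mathcal K_k^{[M]}$ converge strongly to an isometry.

The unitary operator $K_k^\dagger$ also has the form (\ref{eq:empty}), with
the same $v_{bb}$. Sending the carrier from right to left, we see that the
adjoints of the $\mathcal K_k^{[M]}$ converge strongly to an isometry too.
So $\mathcal K_k$ is unitary. The claims on $\mathcal T$ now follow from
Theorem \ref{th:T}.
\end{proof}

Theorem \ref{th:unitary} extends the orthogonality of the amplitudes in
\cite[Propositions 2.7 and 3.6]{IKO}. We do not treat here the linear sum rule
or the Bethe ansatz of that paper.

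\appendix

\section{Proof of Theorem \ref{th:main}}\label{app:main}

In \emph{Step 1} we show that the $\xi_{\bb}$ span $W^*$.
In \emph{Step 2} we find the limit of $R_{\bo\bo}$, and in \emph{Step 3}
we deduce that the $\xi_{\bb}$ are independent.
\emph{Step 4} treats the row $R_{\bo\bb}$, and \emph{Step 5} all the entries.
We begin with two lemmas that are used repeatedly.

\begin{lemma}\label{lem:cramer}
Suppose $A_mX_m=B_m$ with $A_m\rightsquigarrow A$ and
$B_m\rightsquigarrow B$, and suppose $A(z)$ is injective for every
$z\in\C^\times$. Then $X_m\rightsquigarrow X$, where $X$ is the unique
solution of $AX=B$.
\end{lemma}

\begin{proof}
Given $z_0$, choose a nonzero maximal minor of $A(z_0)$. Cramer's rule gives
a rational function $\widetilde X(x,z)$, regular at $(0,z_0)$, with
$X_m(z)=\widetilde X(q_r^m,z)$ for large $m$.
A rational function that vanishes on infinitely many lines $x=q_r^m$ is zero.
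So $\widetilde X$ does not depend on $z_0$, and it satisfies the whole system
identically. Now set $x=0$.
\end{proof}

\begin{lemma}\label{lem:sep}
Let $\gamma$ and a finite set $\mathcal S$ of simple modules be given.
There is a finite direct sum $Z$ of simple modules $V'$ such that $V\ot V'$ is
simple for all $V\in\mathcal S$, and the $E^{(\bb)}$ with
$\bb\in\mathcal B_\gamma$ are linearly independent in $\End Z$.
The same holds for the $F^{(\bb)}$.
\end{lemma}

\begin{proof}
Since $\mathcal B_\gamma$ is finite, it suffices to find, for a nonzero
combination $X$ of the $E^{(\bb)}$, one such $V'$ on which $X\neq0$.
By (F1), $X$ pairs nontrivially with some monomial $e_{j_1}\cdots e_{j_h}$.
By the definition of the form, this means that the iterated coproduct of $X$
has a nonzero component of degree $(\alpha_{j_1},\ldots,\alpha_{j_h})$.
That component is a multiple of $e_{j_1}\ot\cdots\ot e_{j_h}$ times
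monomials in the $t_i$.

Let $V^0$ be a nontrivial simple module. No $e_i$ vanishes on it, since its
weights are Weyl group invariant and not all zero.
On $V'=V^0_{a_1}\ot\cdots\ot V^0_{a_h}$, components of different multidegrees
are distinguished by the powers of the $a_s$ and by the weight shifts in the
factors. So $X$ acts by a nonzero polynomial in $a_1,\ldots,a_h$.
By (F4) we can choose $a_1,a_2,\ldots$ in turn, each outside a finite set,
so that this polynomial does not vanish and $V'$ and all $V\ot V'$ are simple.
The argument for the $F^{(\bb)}$ is the same.
\end{proof}

\noindent\emph{Step 1}.
By (\ref{eq:KR}), the vector $e_{j,k}u-\delta_{jr}\zeta^{-k}e_ru$ is killed
by all $f_{i,l}$. By (F3) it is zero. Thus $W[\alpha_j]=0$ for $j\neq r$,
and $W[\alpha_r]=\C e_ru$. Since $f_{r,k}e_ru=[m]_r\zeta^ku$, we get
\begin{equation}\label{eq:uf}
u^*f_{j,k}=\delta_{jr}\,\zeta^k\,u^*f_r .
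\end{equation}
As $u^*X\sY_j=u^*Y_j^{-1}(X)$, the operator $\sY$ acts on $W[\alpha_r]$ by
$\zeta$.

Put $y=y_1\cdots y_n$ and $N=\bigcup_{p\ge0}U^-(y^p)$.
The next lemma is proved in appendix \ref{app:gen}.
For untwisted types compare \cite[\S2.3]{HJ}.

\begin{lemma}\label{lem:gen}
The algebra $N$ is generated by the $f_{j,k}$ with $j\in I_0$ and $k\ge0$.
\end{lemma}

Let $J=\sum_{j\in I_0}\sum_{k\ge\delta_{jr}}f_{j,k}N$.
By Lemma \ref{lem:gen}, $Y_r^{-1}$ maps every homogeneous element of $N$ of
nonzero weight into $J$. Concatenating reduced words gives
$U^-(y^py_r)=Y_r^{-1}(U^-(y^p))\,U^-(y_r)$. Hence
\begin{equation}\label{eq:NJ}
N=Y_r^{-1}(N)\,U^-(y_r)=U^-(y_r)+J .
\end{equation}

\begin{lemma}\label{lem:span}
For $X\in J$ one has $u^*X=\zeta\sum_{\bb}p_{\bb}(\zeta)\,\xi_{\bb}$, a finite
sum with polynomials $p_{\bb}$ independent of $m$ and $z$.
The $\xi_{\bb}$ span $W^*$.
\end{lemma}

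\begin{proof}
Let $X=\sum f_{j,k}X_{j,k}\in J$ be homogeneous of weight $-\beta$.
By (\ref{eq:uf}),
\[
u^*X=\zeta\,u^*X',\qquad X'=\sum_{k\ge1}f_{r,k-1}X_{r,k}\in N .
\]
The element $X'$ has weight $-\beta+d_r\delta$, and it does not depend on
$m$ or $z$. Decompose it by (\ref{eq:NJ}) and use induction on $\deg\beta$.
This proves the first claim, and shows that the $\xi_{\bb}$ span $u^*N$.

By (F2), $W^*$ is spanned by finitely many $u^*X$ with $X\in U^<$.
For large $p$ all the $(Y_1\cdots Y_n)^{-p}(X)$ lie in $N$.
Therefore $W^*=W^*(\sY_1\cdots\sY_n)^p\subset u^*N$.
\end{proof}

\noindent\emph{Step 2}.
For $\xi\in W^*$ and $w\in W$ define $R[\xi,w]\in\End V$ by
$R[\xi,w]v=(\xi\ot1)R(w\ot v)$. Put $\phi=R[u^*,u]$.

The operator $R$ followed by the flip is an isomorphism of simple modules,
so it intertwines their operators $\sY$. By Lemma \ref{lem:YY} this reads
\begin{equation}\label{eq:diff}
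R\,(\sY\ot\sY)\,\Theta=(\sY\ot\sY)\,\Theta^{\rm op}R,\qquad
\Theta^{\rm op}=\sum_{\bb}c_{\bb}\,E^{(\bb)}\ot F^{(\bb)} .
\end{equation}

\begin{lemma}\label{lem:vac}
For every simple $V$ one has $\phi\rightsquigarrow D(z)\sY$.
\end{lemma}

\begin{proof}
We have $F_ku=0$ and $u^*E_k=0$. So the $[u^*,u]$ element of (\ref{eq:diff})
is $\phi\sY=\sY\phi$. Equation (\ref{eq:diff}) holds with any node $j$ in
place of $r$ in $\sY$ and $\Theta$, and this gives $\phi\sY_j=\sY_j\phi$.
Together with the $[u^*,u]$ element of (\ref{eq:R}) we obtain, for $j\in I_0$,
\begin{equation}\label{eq:sys1}
\phi v_-=v_-,\qquad[\phi,\sY_j]=[\phi,t_j]=0,\qquad
[\phi,e_j]=[\phi,f_j]=0\ \ (j\neq r).
\end{equation}

Write $e=e_r$, $f=f_r$, $e'=\sY^{-1}e\sY$ and $f'=\sY^{-1}f\sY$.
Put $B=R[u^*,eu]$ and $C=R[u^*f,u]$.
The $[u^*,u]$ elements of (\ref{eq:R}) for $X=e$ and $X=f$ are
\[
B=e\phi-x^{-1}\phi e,\qquad C=\phi f-xf\phi .
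\]
Next take the $[u^*,eu]$ and $[u^*f,u]$ elements of (\ref{eq:diff}).
Only the terms $\bb=\bo$ and $\bb=(1,0,\ldots,0)$ contribute.
Since $c_{r,1}[m]_r=x-x^{-1}$ and $\sY=\zeta$ on $W[\alpha_r]$, we get
\[
B=\zeta\,\sY^{-1}B\sY+(x-x^{-1})\phi e,\qquad
\sY^{-1}C\sY=\zeta\bigl(C+(x-x^{-1})f\phi\bigr).
\]
Eliminate $B$ and $C$, and substitute $\zeta=-x/z$. The result is
\begin{equation}\label{eq:sys2}
(ze+xe')\,\phi=\phi\,(xze+e'),\qquad
(f+xzf')\,\phi=\phi\,(xf+zf').
\end{equation}

Equations (\ref{eq:sys1}) and (\ref{eq:sys2}) form a finite linear system for
$\phi$, with coefficients polynomial in $x$ and $z$.
At $x=0$ the operator $D(z)\sY$ is a solution.
If $\phi$ is any solution at $x=0$, then $(D(z)\sY)^{-1}\phi$ commutes with
$e',f'$, with $e_j,f_j$ for $j\in I_0\setminus\{r\}$, and with all $t_j$ and
$\sY_j$. So it commutes with all $e_{j,k}$ and $f_{j,k}$, hence with $U$.
It fixes $v_-$, so it is the identity.
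The solution at $x=0$ is thus unique for every $z\neq0$, and
Lemma \ref{lem:cramer} applies.
\end{proof}

\noindent\emph{Step 3}.
If $V\ot V'$ is simple, the uniqueness of the solution of (\ref{eq:R}) gives
\begin{equation}\label{eq:RR}
R^{V\ot V'}[\xi,w]=\sum_sR^V[w_s^*,w]\ot R^{V'}[\xi,w_s],
\end{equation}
where $w_s$ and $w_s^*$ are dual weight bases of $W$ and $W^*$.

Fix $\gamma$. By Lemma \ref{lem:sep} choose a sum $Z$ of simple modules $V$
on which the $F^{(\bb)}$, $\bb\in\mathcal B_\gamma$, are independent.
Then choose a sum $Z'$ of simple modules $V'$ on which the $E^{(\bb)}$ are
independent, with all $V\ot V'$ simple.
Form the direct sum of the operators $\phi$ of the modules $V\ot V'$.
Let $\phi_\gamma\in\End Z\ot\End Z'$ be its part that raises the weight in
$Z'$ by $\gamma$.

By (\ref{eq:RR}), the tensor $\phi_\gamma$ has rank at most $\dim W[\gamma]$.
Fix $z$ outside the countable set where one of these $R$ matrices is
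undefined for some $m$. By Lemmas \ref{lem:vac} and \ref{lem:YY},
$\phi_\gamma$ tends to
\[
\sum_{\bb\in\mathcal B_\gamma}c_{\bb}\,D(z)\sY F^{(\bb)}\ot D(z)\sY E^{(\bb)},
\]
which has rank $|\mathcal B_\gamma|$. Rank is lower semicontinuous, so
$\dim W[\gamma]\ge|\mathcal B_\gamma|$ for large $m$.
This dimension does not depend on $z$.
With Lemma \ref{lem:span}, this proves part (i).

\medskip\noindent\emph{Step 4}.
Fix $h\ge0$. We work on the sum of the $W[\gamma]$ with $\gamma$ of height at
most $h$, and take $m$ so large that (i) holds for these $\gamma$.
Apply $u^*\ot\sY^{-1}$ to (\ref{eq:diff}).
Since $(u^*\ot1)R=\sum_{\bb}\xi_{\bb}\ot R_{\bo\bb}$, we obtain
\[
\sum_{\bb}\xi_{\bb}\ot R_{\bo\bb}
=\sum_{\ba,\bk}c_{\bk}\;u^*Y_r^{-1}(F^{(\ba)})F^{(\bk)}
\ot\sY^{-1}R_{\bo\ba}\sY E^{(\bk)} .
\]
The terms with $\ba=\bo$ sum to $\sum_{\bk}\xi_{\bk}\ot c_{\bk}\phi E^{(\bk)}$.
For $\ba\neq\bo$ the element $Y_r^{-1}(F^{(\ba)})F^{(\bk)}$ lies in $J$.
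By Lemma \ref{lem:span}, comparing the coefficients of $\xi_{\bb}$ gives
\[
R_{\bo\bb}=c_{\bb}\,\phi E^{(\bb)}
+\zeta\sum_{\ba\neq\bo}\Lambda_{\bb\ba}(\zeta)(R_{\bo\ba}).
\]
Here the $\Lambda_{\bb\ba}(\zeta)$ are linear maps of $\End V$, polynomial in
$\zeta$ and otherwise independent of $m$ and $z$.
This is a finite linear system for the $R_{\bo\bb}$, and its matrix at $x=0$
is the identity. Lemmas \ref{lem:cramer} and \ref{lem:vac} yield
\begin{equation}\label{eq:row}
R_{\bo\bb}\rightsquigarrow c_{\bb}\,D(z)\sY E^{(\bb)}=L_{\bo\bb}(z)
\end{equation}
for every simple $V$. The equality follows from (\ref{eq:pbw}),
(\ref{eq:sigma}) and (\ref{eq:S0}).

\medskip\noindent\emph{Step 5}.
Fix $V$, $\bb$ and $\gamma$. Choose $Z=\bigoplus V'$ by Lemma \ref{lem:sep}
for $\mathcal S=\{V\}$ and the $E^{(\ba)}$, $\ba\in\mathcal B_\gamma$.
Let $(\;\cdot\;)_\gamma$ denote the part of an operator that raises the weight
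in $V'$ by $\gamma$. By (\ref{eq:RR}), for each summand $V'$,
\[
\sum_{\ba\in\mathcal B_\gamma}R^V_{\ba\bb}\ot R^{V'}_{\bo\ba}
=\bigl(R^{V\ot V'}_{\bo\bb}\bigr)_\gamma .
\]
Regard these equations as a linear system for the $R^V_{\ba\bb}$.
By (\ref{eq:row}), its coefficients and its right side have limits in the
sense of $\rightsquigarrow$. The limit system is
\[
\sum_{\ba\in\mathcal B_\gamma}X_{\ba}\ot L^{V'}_{\bo\ba}(z)
=\bigl(L^{V\ot V'}_{\bo\bb}(z)\bigr)_\gamma .
\]
Its matrix is injective for every $z\neq0$, because the operators
$L_{\bo\ba}(z)=c_{\ba}D(z)\sY E^{(\ba)}$ are independent on $Z$.
By (\ref{eq:LL}) it has the solution $X_{\ba}=L^V_{\ba\bb}(z)$.
Lemma \ref{lem:cramer} now gives part (ii). \qed

\section{Proof of Lemma \ref{lem:gen}}\label{app:gen}

Let $\Phi_>$ be the set of positive real roots with $\bar\beta>0$.
It is the union of the $\Inv(y^p)$. Call $w$ \emph{admissible} if
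$\Inv(w)\subset\Phi_>$. A reduced word of an admissible $w$ can be extended on
the left to one of $y^p$ for all large $p$. In particular $U^-(w)\subset N$.

Let $N'$ be the algebra generated by the $f_{j,k}$ with $k\ge0$.
Every reduced word of $y_j$ ends with $s_j$, so $f_{j,k}$ is a root vector for
$y_j^{k+1}$. Hence $N'\subset N$.

We show that the weight $-\beta$ part of $N$ lies in $N'$, by induction on the
height of $\bar\beta$. This part is finite dimensional, so it is contained in
$U^-(y^p)$ for large $p$. For any reduced word of $y^p$, the PBW monomials of
weight $-\beta$ with at least two factors lie in $N'$ by induction.
So it is enough to find, for each $\beta\in\Phi_>$, one reduced word of an
admissible element whose root vector of weight $-\beta$ lies in $N'$.
If $\bar\beta=\alpha_j$, we can take one of the $f_{j,k}$. Two cases remain.

\medskip\noindent
\emph{Case 1: $\bar\beta$ is not a multiple of a simple root.}
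Choose $j\in I_0$ with $(\alpha_j,\beta)>0$. Then $s_j\beta\in\Phi_>$, and
$\beta-s_j\beta$ is a positive multiple of $\alpha_j$.
Regard the roots as affine functions on $\mathbb R^n$, with $\delta=1$,
and let $A$ be the fundamental alcove.

Choose $j'\in I_0\setminus\{j\}$ with $\omega_{j'}(\beta)>0$.
Let $\eta_0$ be the point where $\beta$ and all $\alpha_i$ with
$i\in I_0\setminus\{j'\}$ vanish. Then $\alpha_{j'}(\eta_0)\le0$.
So every positive real root outside $\Phi_>$ is at least $1$ at $\eta_0$,
and all these roots are positive on a neighborhood of $\eta_0$.
In that neighborhood take a generic point $\eta$ of $\{\alpha_j=\beta=0\}$.

The roots vanishing at $\eta$ form a finite reduced root system of rank two.
Its set $\Phi_\eta^+$ of positive roots lies in $\Phi_>$ and contains
$\alpha_j$, $s_j\beta$ and $\beta$. So $\beta$ is not simple in
$\Phi_\eta^+$. Let $w^{-1}A$ be the alcove that has $\eta$ in its closure and
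on which $\Phi_\eta^+$ is positive. The simple roots of $\Phi_\eta^+$ are
$w^{-1}\alpha_a$ and $w^{-1}\alpha_b$ for some $a,b\in I$.
If $w_{ab}$ is the longest element of $\langle s_a,s_b\rangle$, then
\[
\Inv(w_{ab}w)=\Inv(w)\sqcup\Phi_\eta^+\subset\Phi_> .
\]
Thus $w_{ab}w$ is admissible, and reduced words of $w_{ab}$ and $w$ concatenate
to a reduced word of it. Its root vector of weight $-\beta$ lies in
$T_w^{-1}(U^-(w_{ab}))$, which is generated by the elements $T_w^{-1}(f_a)$ and
$T_w^{-1}(f_b)$ of $N$. These have smaller height, so they lie in $N'$.

\medskip\noindent
\emph{Case 2: $\mathfrak g=A^{(2)}_{2n}$ and $\beta=2\alpha_n+(2k+1)\delta$.}
The map $Y_n^{-k}$ sends $N'$ into $N'$, and root vectors for $y_n$ to root
vectors for $y_n^{k+1}$. So we may assume $k=0$.
The weight $-\beta$ part of $N$ is then two dimensional.
It suffices to show that $ff'$ and $f'f$ are linearly independent, where
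$f=f_n$ and $f'=f_{n,1}$.

The Drinfeld relations at the node $n$ (\cite{D1}; see \cite[\S2.1]{W}) provide
a nonzero $H\in U^0$ with
\[
[e_n,f']=Ht_n^{-1},\qquad [H,f]=-([4]_n+[2]_n)f' .
\]
From them we compute
\[
[e_n,ff']=fHt_n^{-1}+f'\,\frac{q_n^{-2}t_n-q_n^2t_n^{-1}}{q_n-q_n^{-1}},
\qquad
[e_n,\,f'f-q_n^2ff']=-q_n^2[4]_n\,f't_n^{-1}.
\]
By the triangular decomposition (F2), the two right sides are linearly
independent. Hence so are $ff'$ and $f'f$. \qed

\end{document}
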